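\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\ra}{\triangleright}
\newcommand{\la}{\triangleleft}
\newcommand{\dom}{\operatorname{dom}}
\numberwithin{equation}{section}

\begin{document}
\title{THE STAR PRODUCT ON THE $\kappa$--POINCAR\'E GROUP AT FINITE
$\kappa$: UNIQUENESS FROM A WINDOW OF MASSES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all unitary transformations of $\kappa$--Minkowski space,
with arbitrary operator parameters, which preserve the Klein--Gordon
equation for the masses in some interval, however short. For the wave
operator of the five--dimensional calculus the parameters must multiply
by one explicit star product on the classical Poincar\'e group. It
continues the product of Kosi\'nski, Lukierski and Ma\'slanka through its
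poles with a definite sign, and it leaves the interacting scalar action
invariant. For the usual mass Casimir no choice of parameters gives a
boost. Assuming covariance for all values of the wave operator, we solve
the same problem for every Lie--algebraic space--time with a
nondegenerate analytic dispersion relation, in any dimension and
signature.
\end{abstract}

\section{Introduction}

Models of geometry near the Planck length often replace the space--time
coordinates by noncommuting operators \cite{DFR}. We consider the
Lie--algebraic case
\begin{equation}\label{lie}
[\widehat x_\mu,\widehat x_\nu]=i\,\theta_{\mu\nu}{}^{\rho}\,\widehat x_\rho ,
\end{equation}
whose best known instance is $\kappa$--Minkowski space,
\begin{equation}\label{kmink}
[\widehat x_0,\widehat x_j]=\frac{i}{\kappa}\,\widehat x_j ,\qquad
[\widehat x_i,\widehat x_j]=0 .
\end{equation}
Transformations preserving such relations have, in general, operator
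parameters. For (\ref{kmink}) the standard choice is the
$\kappa$--Poincar\'e group \cite{LNRT,Z,MR}, one of the quantum groups
classified in \cite{PW}.

Kosi\'nski, Lukierski and Ma\'slanka \cite{KLM} started from the
commutation relations of this quantum group and represented them by an
explicit star product on the classical Poincar\'e group. Three problems
remained. Their product has poles: conjugation by the exponential of the
time translation gives
\begin{equation}\label{pole}
\Lambda^0{}_0\longmapsto\frac{\Lambda^0{}_0+t}{1+t\,\Lambda^0{}_0},
\qquad t=\tanh\frac{p^0}{\kappa},
\end{equation}
so at finite $\kappa$ a prescription is needed. The covariance of the
local field theory \cite{KLM2} was obtained only for translations. Finally,
the algebra of parameters was an assumption, and other star products might
describe further symmetries.

The strongest result on the first problem is due to Stachura \cite{S}. He
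constructed a two--component $\kappa$--Poincar\'e group as a
$C^*$--algebra with coproduct, which is also a bicrossed product in the
sense of \cite{VV,BSV}. This is an existence theorem, based on a chosen
decomposition of $SO_0(1,4)$. For other Lie algebras a suitable group
decomposition need not exist \cite{VV2}. Hilbert space representations of
the parameters were studied in \cite{LMMP}. In field theory it is known
that the usual boosts do not preserve the momentum space of (\ref{kmink}),
which is half of de Sitter space, and that an antipodal identification
repairs this \cite{FKN,MS}. These works deal with particular
transformations. To ask for \emph{all} transformations is to ask for a
quantum isometry group in the sense of Goswami \cite{G}. Such groups have
been computed for compact manifolds \cite{GJ} and for some duals of
discrete groups \cite{BS}, using Laplacians with discrete spectrum. We
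know of no such computation for the operator algebra of a Lorentzian
noncommutative space--time.

Our purpose is to derive the star product from covariance, at finite
$\kappa$. We do not assume that the transformations are linear, that the
Lorentz parameters commute, or that there is a coproduct. We obtain two
results.

Theorem 1 concerns any space--time (\ref{lie}) with a wave operator
satisfying two nondegeneracy conditions. It lists all unitary symmetries
and gives the star product of their parameters. The group decomposition,
which is an input in \cite{S,VV,BSV}, is here constructed from the wave
operator. The invariance of interacting actions under all these
symmetries follows.

Theorem 2 concerns (\ref{kmink}) and shows that covariance on an
arbitrarily short interval of masses is already enough. For the wave
operator of the five--dimensional calculus \cite{Sit}, the symmetries are
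exactly the representations of Stachura's algebra extended by space
reflection. For the usual Casimir they are only rotations and
translations. The two operators are formal power series in each other, so
this difference cannot be seen at any order in $1/\kappa$.

In Sect.~2 we define the transformations and study the isometries of
momentum space. Sect.~3 contains Theorem 1, and Sect.~4 the explicit
formulae for (\ref{kmink}) and Theorem 2. Sect.~5 collects some remarks.

\section{Fields on Lie--Algebraic Space--Times and Isometries of
Momentum Space}

The plane waves on (\ref{lie}) multiply as the elements of a connected Lie
group $C$ of dimension $d$, the momentum space. We use left Haar measure,
and denote by $\lambda$ and $\rho$ the left and right regular
representations on $L^2(C)$. A field, and the integral of a product of two
fields, are given by
\begin{equation}\label{field}
\Phi=\int_C f(g)\,\lambda_g\,dg ,\qquad
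\int\Phi^*\Phi'=\langle f,f'\rangle_{L^2(C)} .
\end{equation}
The fields generate the von Neumann algebra $M=\lambda(C)''=\rho(C)'$. The
wave operator $\Box$ multiplies $f$ by a real function $\mu$, the squared
mass. We assume:
\begin{itemize}
\item[(A1)] $\mu$ is analytic, the unit $e$ is the only point where $\mu$
and $d\mu$ both vanish, and the quadratic part $\eta$ of $\mu$ at $e$ is
nondegenerate.
\item[(A2)] Mass and velocity determine the momentum. Precisely, each of
the maps $(\mu,\nabla^l\mu)$ and $(\mu,\nabla^r\mu)$ is injective outside a
null set. Here $\nabla^l_A\mu(g)$ and $\nabla^r_A\mu(g)$ are the
derivatives at $s=0$ of $\mu(e^{sA}g)$ and $\mu(ge^{sA})$.
\end{itemize}
Examples are $\mathbb R^d$ with $\mu=\eta(p,p)$, $SU(2)$ with
$\mu=2-\operatorname{tr}g$, and the two operators of Sect.~4.

Let the parameters act on a separable Hilbert space $W$. We omit tensor
factors $1$. A \emph{transformation} is a unitary $V$ on $L^2(C)\otimes W$
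such that $\alpha(\Phi)=V\Phi V^*$ maps $M$ into $M\bar\otimes B(W)$.
Equivalently,
\begin{equation}\label{transf}
\alpha_g:=V\lambda_gV^*\quad\text{commutes with }\rho_h
\quad\text{for all }g,h\in C .
\end{equation}
A \emph{symmetry} is a transformation commuting with the spectral
projections of $\Box$. The reason for this definition is that a
homomorphism $\alpha$ preserving the integral defines an isometry
$\Phi\otimes w\mapsto\alpha(\Phi)w$. We ask that this isometry be
invertible.

The classical object behind the symmetries is the two--point function
\begin{equation}
\sigma(g,h)=\mu(g^{-1}h).
\end{equation}
By (A1), $g$ is the only critical zero of $\sigma(g,\cdot)$. Hence this
function determines $g$, and by analyticity so does its restriction to any
nonempty open set. The same holds for $\sigma(\cdot,h)$. To allow for poles
such as (\ref{pole}), we need isometries of $\sigma$ which are defined only
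almost everywhere (a.e.). The \emph{essential graph} of a measurable
$\varphi:C\to C$ is the support of the image of Haar measure under
$g\mapsto(g,\varphi(g))$.

\begin{lemma}\label{pairs}
Let $\varphi,\psi:C\to C$ be measurable, and let
\begin{equation}\label{pair}
\sigma(\varphi(g),h)=\sigma(g,\psi(h))\quad\text{for a.e. }(g,h).
\end{equation}
Then the essential graph of $\varphi$ is the graph of an analytic map,
defined on an open set of full measure and equal to $\varphi$ a.e. The same
holds for $\psi$. Both maps are nonsingular, they are inverse to each other
a.e., and they preserve $\sigma$ a.e.
\end{lemma}

\begin{proof}
By Fubini's theorem there is a countable dense set $D$ such that, for
$h\in D$, $\sigma(\varphi(\cdot),h)$ equals a.e.\ the analytic function
$F_h=\sigma(\cdot,\psi(h))$. Let $(g_0,m_0)$ lie in the essential graph. By
(A1), the differentials at $m_0$ of the functions $\sigma(\cdot,h)$ fill a
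neighbourhood of zero. So for some $h_1,\dots,h_d\in D$ the map
$s=(\sigma(\cdot,h_j))_j$ is a chart on a neighbourhood $O'$ of $m_0$. Put
$F=(F_{h_j})_j$. By continuity $F(g_0)=s(m_0)$, so
$\tilde\varphi=s^{-1}\circ F$ is analytic on a connected neighbourhood $O$
of $g_0$. It equals $\varphi$ a.e.\ on $O\cap\varphi^{-1}(O')$, a set of
positive measure. By analyticity $\sigma(\tilde\varphi(\cdot),h)=F_h$ on all
of $O$, for each $h\in D$. Therefore $\tilde\varphi=\varphi$ a.e.\ on $O$.
Almost every point $(g,\varphi(g))$ lies in the essential graph, so the
first claim follows. The argument for $\psi$ is symmetric.

Remove closed null sets so that $\varphi$ and $\psi$ are analytic of
locally constant rank. Then (\ref{pair}) holds wherever both are defined.
Let $r,r'$ be their smallest ranks. Choose $h_0$ where $\psi$ has rank $r'$,
and put $m=\psi(h_0)$. Consider the function $\sigma(\cdot,m)$ and the $r'$
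derivatives of $\sigma(\cdot,\psi(h))$ at $h_0$, in directions with
independent images $w_j$. In a chart, their differentials at $m+\tau w$ are
\[
2\tau\,\eta_m(w,\cdot)+O(\tau^2),\qquad -2\eta_m(w_j,\cdot)+O(\tau),
\]
where $\eta_m$ is the left translate of $\eta$. So $\min(d,r'+1)$ of these
analytic functions on $C$ have independent differentials somewhere, hence
a.e. By (\ref{pair}) they all factor through $\varphi$, and thus
$r\ge\min(d,r'+1)$. Symmetrically $r'\ge\min(d,r+1)$. Hence $r=r'=d$, and
both maps are nonsingular.

In particular, for a.e.\ $g$ the point $h=\varphi(g)$ lies in the domain of
$\psi$. Then $\sigma(\cdot,\psi(h))=\sigma(\varphi(\cdot),h)$ has a critical
zero at $g$, so $\psi(h)=g$. Likewise $\varphi\psi=\mathrm{id}$ a.e. Now
(\ref{pair}) says that $\varphi$ and $\psi$ preserve $\sigma$.
\end{proof}

Let $G$ be the group of invertible nonsingular maps of $C$ which preserve
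$\sigma$, everything being understood modulo null sets. It contains $C$,
acting by left translations.

\begin{lemma}\label{group}
$G$ is a Lie group and $C$ is a closed subgroup. $G$ acts transitively on a
manifold $\mathcal X$ which contains $C$ as an open subset of full measure,
and it preserves Haar measure there. The stabilizer $H$ of $e$ is, through
its differential at $e$, a closed subgroup of $O(\eta)$. An element
$\gamma\in G$ belongs to $H$ if and only if $\mu\circ\gamma=\mu$ a.e.
\end{lemma}

\begin{proof}
Apply Lemma \ref{pairs} to $(\gamma,\gamma^{-1})$. Each $\gamma\in G$ is then
an analytic diffeomorphism $\dom\gamma\to\dom\gamma^{-1}$ between open sets
of full measure, and its graph is closed in $C\times C$. It preserves
$\sigma$, hence the left--invariant metric defined by $\eta$, whose volume
is a Haar measure.

Take one copy of $C$ for each $\gamma\in G$. For $m\in\dom(\delta^{-1}\gamma)$,
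identify the point $m$ of the copy $\gamma$ with the point
$\delta^{-1}\gamma(m)$ of the copy $\delta$. This gives a pseudo--Riemannian
manifold $\mathcal X$. It is Hausdorff because the graphs are closed, and
connected because any two copies overlap. Its frame bundle is
parallelizable and therefore metrizable, so $\mathcal X$ is second countable
(cf.\ \cite{Ger}). Countably many copies cover $\mathcal X$, so the copy
labelled by the identity has full measure. $G$ acts faithfully,
transitively and isometrically by permuting the copies.

The isometries of a connected pseudo--Riemannian manifold form a Lie group,
embedded as a closed submanifold of the frame bundle by the orbit map of
any frame \cite[Ch.~I]{K}. A limit of elements of $G$ preserves $\sigma$ on
the pairs of points of $C$ which it keeps in $C$, so $G$ is a closed
subgroup. This gives the claims on $G$ and $H$. If $c_n\in C$ tend to
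$\gamma\in G$, take $m\in\dom\gamma$. Then $c_nm\to\gamma(m)$, so $c_n$
converges in $C$. Thus $C$ is closed.

Elements of $H$ preserve $\mu=\sigma(e,\cdot)$. Conversely, let
$\mu\circ\gamma=\mu$. For almost every $\delta\in G$, both $\delta e$ and
$\delta\gamma e$ lie in $C$. For such $\delta$ and a.e.\ $m$,
\[
\sigma(\delta\gamma e,m)=\mu(\gamma^{-1}\delta^{-1}m)=\mu(\delta^{-1}m)
=\sigma(\delta e,m).
\]
Hence $\delta\gamma e=\delta e$, and $\gamma\in H$.
\end{proof}

Thus $C\cap H=\{e\}$, and $CH$ is open and of full measure in $G$. For
$\Lambda\in H$ and $g\in\dom\Lambda$ we can write
\begin{equation}\label{factor}
\Lambda g=(\Lambda\ra g)\,(\Lambda\la g),\qquad
\Lambda\ra g\in C,\quad \Lambda\la g\in H .
\end{equation}
Here $\Lambda\ra g$ is the image of the momentum $g$ under $\Lambda$. The
group $H$ is an open subset of $C\backslash G$, and $\la$ is the restriction
of the smooth right action of $C$ on that space. We extend $\lambda$ to a
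unitary representation of $G$ by $(\lambda_\gamma f)(m)=f(\gamma^{-1}m)$.

\section{The Star Product for a Lie--Algebraic Space--Time}

By an \emph{observable} $x$ with values in a manifold we mean a spectral
measure on that manifold. We write $F(x)$ for the integral of a bounded
Borel function $F$. We shall often use that countably many Borel functions
which separate points generate all Borel sets.

A \emph{covariant pair} on $W$ consists of an observable $\hL$ with values
in $C\backslash G$ and a continuous unitary representation $U$ of $C$, such
that
\begin{equation}\label{cov}
U_g\,F(\hL)\,U_g^*=F(\hL\la g).
\end{equation}
These pairs are the nondegenerate representations of the crossed product
$C_0(C\backslash G)\rtimes C$.

Let $\chi$ be the indicator of the complement of $H$ in $C\backslash G$. For
each $z\in C\backslash G$ we have $\chi(z\la g)=0$ for a.e.\ $g$. By Fubini's
theorem, the continuous function $\langle w,U_g\chi(\hL)U_g^*w\rangle\ge0$
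has integral zero for every $w\in W$. So $\hL$ and all the $\hL\la g$ take
values in $H$, and $\hL\ra g$ is defined for every $g$.

\begin{theorem}\label{general}
Assume (A1) and (A2).

(a) Every covariant pair defines a symmetry
\begin{equation}\label{V0}
V_0=\lambda_{\hL}\,\widetilde U,\qquad(\widetilde U\Psi)(m)=U_m\Psi(m),
\end{equation}
which acts on plane waves by
\begin{equation}\label{alpha}
\alpha_g=\lambda_{\hL\ra g}\;U_g .
\end{equation}

(b) Every symmetry equals $V_0(1\otimes u)$, for a unique covariant pair and
a unique unitary $u$ on $W$. The factor $u$ does not affect $\alpha$.
\end{theorem}

The proof rests on the next lemma. It uses the asymptotic velocity of
scattering theory (see e.g.\ \cite{DG}), with $\Box$ as the Hamiltonian. Let
$\pi(F)$ be multiplication by $F$ on $L^2(C)$. For a transformation $V$ put
$\pi'(F)=V\pi(F)V^*$, and define observables $x_g,y_h$ with values in $C$ by
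\begin{equation}
F(x_g^{-1})=\alpha_g\,\pi(F)\,\alpha_g^*,\qquad
F(y_h)=\rho_h\,\pi'(F)\,\rho_h^* .
\end{equation}
By (\ref{transf}), conjugation by $\alpha_g\rho_h$ acts as
\begin{equation}\label{conj}
\pi(F)\longmapsto F(x_g^{-1}h),\qquad \pi'(F)\longmapsto F(g^{-1}y_h).
\end{equation}
Let $I$ be an open interval, possibly $\mathbb R$. We say that $V$
\emph{preserves the masses in $I$} if it commutes with $f(\Box)$ for all
bounded Borel $f$ vanishing outside $I$. Put
$S_h=\{x\in C:\sigma(x,h)\in I\}$.

\begin{lemma}\label{velocity}
Let $V$ preserve the masses in $I$. Then, for $f$ vanishing outside $I$,
\begin{equation}\label{equal}
f(\sigma(x_g,h))=f(\sigma(g,y_h)).
\end{equation}
Moreover, $F(x_g)$ commutes with $y_h$ whenever $F$ vanishes outside $S_h$.
\end{lemma}

\begin{proof}
We have $\pi(f\circ\mu)=\pi'(f\circ\mu)$, so (\ref{equal}) follows from
(\ref{conj}). Put $\nu=\mu\,\chi_I(\mu)$ and
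$T_t=\pi(e^{it\nu})=\pi'(e^{it\nu})$. The level sets of $\mu$ are null, so
$\nu$ is differentiable a.e., with $\nabla\nu=\chi_I(\mu)\nabla\mu$. For
$A,B$ in the Lie algebra of $C$,
\begin{align*}
T_t\,\rho_{\exp(B/t)}\,T_t^*
&=\pi\big(e^{it[\nu(m)-\nu(me^{B/t})]}\big)\,\rho_{\exp(B/t)},\\
T_t\,\alpha_{\exp(A/t)}\,T_t^*
&=\pi'\big(e^{it[\nu(m)-\nu(e^{-A/t}m)]}\big)\,\alpha_{\exp(A/t)} .
\end{align*}
By (\ref{transf}) these two unitaries commute for each $t$. As
$t\to\infty$ they tend strongly, by dominated convergence, to
$\pi(e^{-i\nabla^r_B\nu})$ and $\pi'(e^{i\nabla^l_A\nu})$. So the limits
commute. They also commute with the operators $f(\Box)$, which lie in the
ranges of both $\pi$ and $\pi'$. By (A2), $\pi(F)$ therefore commutes with
$\pi'(F')$ when $F$ and $F'$ vanish outside $\mu^{-1}(I)$. The condition on
$F'$ can be dropped, because $\chi_I(\Box)$ lies in both ranges. It remains
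to apply (\ref{conj}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
(a) Both factors of $V_0$ commute with $\Box$, since $H$ preserves $\mu$.
Moreover $\widetilde U\lambda_g\widetilde U^*=\lambda_gU_g$. By (\ref{cov})
and (\ref{factor}),
\[
V_0\lambda_gV_0^*=\lambda_{\hL}\,\lambda_g\,\lambda_{\hL\la g}^*\,U_g
=\lambda_{\hL\ra g}\,U_g ,
\]
and this commutes with $\rho$.

(b) \emph{Step 1: commutativity.} By Lemma \ref{velocity} with $I=\mathbb R$,
every $x_g$ commutes with every $y_h$. The functions of $x_g$ are generated
by those of $\sigma(x_g,h)=\sigma(g,y_h)$, $h\in C$. Hence $x_g$ commutes with
every $x_{g'}$. In the same way the $y_h$ commute with each other. So all
these observables generate a commutative von Neumann algebra $\mathcal D$.

\emph{Step 2: diagonalization.} $\mathcal D$ contains $\pi(L^\infty(C))$, so
its elements are bounded functions $a:C\to B(W)$. It is normalized by
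$\rho$. For $a\in\mathcal D$ and $f\in C_c(C)$ it therefore contains the weak
integral
\[
\int_C\rho_h\,\pi(f)a\,\rho_h^*\,dh=1\otimes\int_Cf(m)a(m)\,dm .
\]
Thus $\mathcal D=L^\infty(C)\bar\otimes\mathcal R$, with
$\mathcal R\subset B(W)$ commutative. Write $\mathcal R=L^\infty(\Omega)$ for a
standard probability space $\Omega$. Our observables become measurable maps
$C\times\Omega\to C$.

Put $y_e=\psi(m,\omega)$. Conjugation by $\rho_h$ replaces $m$ by $mh$, and
also $x_g^{-1}$ by $x_g^{-1}h$. Hence
\[
x_g^{-1}=\varphi(g,\omega)^{-1}m,\qquad\varphi(e,\omega)=e .
\]
Since $\alpha$ is strongly continuous, $g\mapsto\varphi(g,\cdot)$ is continuous
in measure, and we may take $\varphi$ jointly measurable. For $h=e$,
(\ref{equal}) reads
\begin{equation}\label{key}
\sigma(\varphi(g,\omega),m)=\sigma(g,\psi(m,\omega))
\quad\text{for each $g$ and a.e. }(m,\omega).
\end{equation}

\emph{Step 3: the Lorentz parameter.} By Fubini's theorem and Lemma
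\ref{pairs}, for a.e.\ $\omega$ we have $\psi(\cdot,\omega)=\Lambda(\omega)^{-1}$
with $\Lambda(\omega)\in G$. The case $g=e$ of (\ref{key}) and Lemma
\ref{group} give $\Lambda(\omega)\in H$. Countably many of the continuous
functions
\begin{equation}\label{test}
\Lambda\longmapsto\int_Cf(m)F(\Lambda^{-1}m)\,dm,\qquad f,F\in C_c(C),
\end{equation}
separate the points of $H$, and their values at $\Lambda(\omega)$ are
measurable in $\omega$. So $\Lambda(\omega)$ defines an observable $\hL$ on $W$,
and
\begin{equation}\label{piprime}
\pi'(F)=F(\hL^{-1}m).
\end{equation}
Now fix any $g$. By (\ref{key}), the element
$\varphi(g,\omega)^{-1}\Lambda(\omega)g$ of $G$ preserves $\mu$ for a.e.\
$\omega$, so it lies in $H$. This means that
$\varphi(g,\omega)=\Lambda(\omega)\ra g$.

\emph{Step 4: the translations.} It follows that $\lambda_{\hL\ra g}^*\alpha_g$
commutes with $\pi$ and with $\rho$. These generate $B(L^2(C))$, so this
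operator is a unitary $U_g$ on $W$. This is (\ref{alpha}). Conjugation by
$\alpha_g$ sends $F(y_e)$ to $F(g^{-1}y_e)$. With (\ref{piprime}) we get
\[
U_g\,F(\hL^{-1}m)\,U_g^*=F\big(g^{-1}\hL^{-1}(\hL\ra g)m\big)
=F\big((\hL\la g)^{-1}m\big).
\]
Integration against $f(m)$ gives (\ref{cov}) for the functions
(\ref{test}), hence for all bounded Borel functions. By (\ref{factor}),
$\Lambda\ra gh=(\Lambda\ra g)\,((\Lambda\la g)\ra h)$. So
$\alpha_g\alpha_h=\alpha_{gh}$ gives $U_gU_h=U_{gh}$. The representation $U$ is
weakly measurable, hence continuous.

Let $V_0$ be the symmetry (\ref{V0}) of this pair. Then $V_0^*V$ commutes
with $\lambda$ and $\Box$, hence with all left translates of $\mu$, hence with
$\pi$. So $V_0^*V=1\otimes u$. For uniqueness, note that any $V_0(1\otimes u)$
satisfies (\ref{piprime}), which determines $\hL$. Then (\ref{alpha})
determines $U$.
\end{proof}

We now read off the star product. By Theorem \ref{general}, the parameters
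of every symmetry obey
\[
F(\hL)U_g\;F'(\hL)U_h=F(\hL)\,F'(\hL\la g)\,U_{gh}.
\]
Suppose that $C$ has global coordinates $p$, with group law $\oplus$.
Represent $F(\hL)U_p$ by the function $F(\Lambda)e^{ipv}$ on the subgroup
$H\ltimes\mathbb R^d$ of the classical Poincar\'e group. Then
\begin{equation}\label{star}
F(\Lambda)e^{ipv}\circledast F'(\Lambda)e^{ip'v}
=F(\Lambda)\,F'(\Lambda\la p)\;e^{i(p\oplus p')v}.
\end{equation}
For wave packets, and for any $C$, the product in momentum variables is
\begin{equation}\label{packet}
(\widetilde F\circledast\widetilde F')(\Lambda,g)
=\int_C\widetilde F(\Lambda,h)\,\widetilde F'(\Lambda\la h,h^{-1}g)\,dh .
\end{equation}
Since $\la$ is a smooth action on $C\backslash G$, the space
$C_c^\infty((C\backslash G)\times C)$ is an associative algebra under
(\ref{packet}). No poles occur in it.

The composition $V_{12}V'_{13}$ of two symmetries is a symmetry. By
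(\ref{alpha}) and (\ref{piprime}) its parameters are
\begin{equation}
\hL''=\hL\,\hL',\qquad U''_g=U_{\hL'\ra g}\,U'_g .
\end{equation}
So the coproduct is also determined. It is that of the bicrossed product of
$C$ and $H$. Lemma \ref{group} provides the hypothesis under which this
bicrossed product is a locally compact quantum group \cite{VV,BSV}: two
closed subgroups with trivial intersection, whose product is open and of
full measure.

Finally we turn to covariance. Let $\Phi$ be a field with $f\in C_c(C)$. In
$\alpha(\Phi)=\int f(g)\lambda_{\hL\ra g}U_g\,dg$, diagonalize $\hL$ and make
the measure--preserving substitution $m=\Lambda\ra g$. One finds that the
matrix element of $\alpha(\Phi)$ between $w',w\in W$ is the field with
Fourier transform
\[
\langle w'|\,V_0(f\otimes w)\rangle\in L^1(C)\cap L^2(C).
\]
Since $V_0$ is unitary and commutes with $\Box$, we obtain, for all matrix
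elements,
\[
\Box\,\alpha(\Phi)=\alpha(\Box\Phi),\qquad
\int\alpha(\Phi)^*\alpha(\Phi')=\Big(\int\Phi^*\Phi'\Big)\,1_W .
\]
These fields form a $*$--algebra stable under $\Box$, and $\alpha$ is a
$*$--homomorphism. Let $\mathcal V$ be any noncommutative polynomial whose
terms have degree at least two. Then the action
\begin{equation}\label{action}
S[\Phi]=\int\big(\Phi^*(\Box-m_0^2)\Phi+\mathcal V(\Phi,\Phi^*)\big)
\end{equation}
satisfies $S[\alpha(\Phi)]=S[\Phi]\,1_W$ for every symmetry.

\section{The Star Product for the $\kappa$--Poincar\'e Group at Finite
$\kappa$}

For (\ref{kmink}) take the plane waves
$e^{ip^0\widehat x_0}e^{ip^j\widehat x_j}$. Then
\[
p\oplus p'=\big(p^0+p'^0,\;e^{p'^0/\kappa}\vec p+\vec p\,'\big),
\]
and the left Haar measure is $d^4p$. We recall the standard embedding of $C$
in $O(1,4)$ (see e.g.\ \cite{FKN}). Give $\mathbb R^5$ the form
$\langle\,,\rangle$ of signature $(-,+,+,+,+)$ in the basis $e_0,\dots,e_4$.
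Put $n=e_4-e_0$, $N=e^{p^0/\kappa}$ and
\begin{equation}
X(p)=\Big(\sinh\frac{p^0}{\kappa}+\frac{\vec p^{\,2}}{2\kappa^2N},\;
\frac{\vec p}{\kappa},\;
\cosh\frac{p^0}{\kappa}-\frac{\vec p^{\,2}}{2\kappa^2N}\Big).
\end{equation}
The element $g$ with coordinates $p$ acts by
\begin{equation}\label{matrix}
ge_4=X,\qquad ge_0=X-\frac nN,\qquad ge_j=e_j-\frac{X^j}{N}\,n .
\end{equation}
The map $g\mapsto X(g)$ identifies $C$ with the half
$\langle n,X\rangle=X^0+X^4>0$ of de Sitter space $\langle X,X\rangle=1$. The
usual mass Casimir $\Box_1$ and the operator $\Box_2$ of the
five--dimensional calculus correspond to
\begin{subequations}
\begin{align}
\mu_1&=2\kappa^2(X^4-1)
=\Big(2\kappa\sinh\frac{p^0}{2\kappa}\Big)^2-e^{-p^0/\kappa}\vec p^{\,2},\\
\mu_2&=\kappa^2\big((X^4)^2-1\big)=\mu_1\Big(1+\frac{\mu_1}{4\kappa^2}\Big).
\end{align}
\end{subequations}
The two--point functions $\sigma_1,\sigma_2$ are obtained on replacing $X^4$ by
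$\langle X(g),X(h)\rangle$.

Both operators satisfy (A1) and (A2). Indeed $\mu_k(g^{-1})=\mu_k(g)$, so it
is enough to consider $\nabla^l$. We have
$\nabla^l_AX^4=-\langle Ae_4,X\rangle$, and $Ae_4$ runs over $e_4^\perp$. Thus
$(\mu_1,\nabla^l\mu_1)$ determines $X$, and $(\mu_2,\nabla^l\mu_2)$ determines
$\pm X$ when $X^4\ne0$. Only one of $\pm X$ lies in $C$.

\emph{The groups for $\Box_2$.} The group $O(1,4)/\{\pm1\}$ acts on de Sitter
space modulo $X\sim-X$ and preserves $\sigma_2$. In this quotient $C$ is open
and of full measure. So $O(1,4)/\{\pm1\}\subset G$, and $H=O(1,3)$ by Lemma
\ref{group}. A subgroup containing $CH$ has full measure, hence
$G=O(1,4)/\{\pm1\}$. The Iwasawa decomposition gives $C\backslash G\cong O(4)$.
Stachura's algebra \cite{S} is the summand of $C(O(4))\rtimes C$ belonging to
$SO(4)$.

To compute $\Lambda'=\Lambda\la p$, put
\[
Y=\Lambda X,\qquad N'=Y^0+Y^4,\qquad \varepsilon=\operatorname{sgn}N' ,
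\]
where $\Lambda$ fixes $e_4$. In $O(1,4)$, (\ref{factor}) reads
$\Lambda g=\varepsilon g'\Lambda'$ with $X(g')=\varepsilon Y$. Hence
$\Lambda'_{\mu\nu}=\varepsilon\langle g'e_\mu,\Lambda ge_\nu\rangle$. By
(\ref{matrix}), $g'e_0=\varepsilon(Y-n/N')$ and $g'e_i=e_i-Y^in/N'$. We also
have
\[
\langle n,\Lambda n\rangle=1-\Lambda^0{}_0,\quad
\langle n,\Lambda e_j\rangle=\Lambda^0{}_j,\quad
\langle e_i,\Lambda n\rangle=-\Lambda^i{}_0,\quad
\langle Y,\Lambda n\rangle=N .
\]
The result is
\begin{subequations}\label{explicit}
\begin{align}
\Lambda'^0{}_0&=1+\frac{\Lambda^0{}_0-1}{NN'},\\
\Lambda'^0{}_j&=\frac{\Lambda^0{}_j}{N'}+X^j\,\frac{\Lambda^0{}_0-1}{NN'},\\
\Lambda'^i{}_0&=\varepsilon\Big[\frac{\Lambda^i{}_0}{N}
-Y^i\,(\Lambda'^0{}_0-1)\Big],\\
\Lambda'^i{}_j&=\varepsilon\Big[\Lambda^i{}_j+\frac{\Lambda^i{}_0X^j}{N}
-Y^i\Lambda'^0{}_j\Big].
\end{align}
\end{subequations}
The same factorization is treated in other coordinates in \cite{S}.
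Equations (\ref{star}) and (\ref{explicit}) give the star product for all
four--momenta at once. For $\vec p=0$ and $\varepsilon=1$ we recover the
functions $f^\mu{}_\nu$ of \cite{KLM}, including (\ref{pole}). At first order
in $p$, with $U_p\approx1+ip^\rho\widehat v_\rho$ and
$\eta_{\mu\nu}=\operatorname{diag}(-1,1,1,1)$, we get
\[
[\hL^\mu{}_\nu,\widehat v_\rho]=\frac i\kappa\Big\{
(\hL^\mu{}_0-\delta^\mu_0)\,\eta_{\nu\rho}
+\hL^\mu{}_\rho\,(\hL_{0\nu}-\eta_{0\nu})\Big\}.
\]
This is the cross relation used in \cite{KLM}, up to the conventions
$\Lambda\leftrightarrow\Lambda^{-1}$ and $\eta\leftrightarrow-\eta$.

\emph{The groups for $\Box_1$.} Fix $c>1$. The section $X^4=c$ of de Sitter
space is a two--sheeted hyperboloid. Its part $\Sigma_c$ in $C$ is given by
$X^0>-c$. It consists of the upper sheet and of a bounded ball around the
vertex of the lower sheet. Therefore
\begin{equation}\label{ball}
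R\in O(1,3),\quad R\,\Sigma_c\subset\overline{\Sigma}_c
\quad\Longrightarrow\quad R\in O(3).
\end{equation}
Indeed, $R$ cannot exchange the sheets, and an isometry of hyperbolic space
which maps a ball into its closure fixes the centre.

Since $\sigma_2$ is a function of $\sigma_1$, the group $G$ of $\Box_1$ is a
subgroup of the previous one. If $\Lambda\in O(1,3)$ preserves $\mu_1$, then
$\varepsilon=1$ a.e., so (\ref{ball}) applies. Rotations are automorphisms of
$C$ preserving $\mu_1$. Thus $H=O(3)$, $G=C\rtimes O(3)$, and $\la$ is trivial.

We can now weaken the hypothesis of Theorem \ref{general}. The result is in
the spirit of the Beckman--Quarles theorem \cite{BQ}, where preserving one
Euclidean distance forces a map to preserve all of them.

\begin{theorem}\label{window}
Let $\Box$ be $\Box_1$ or $\Box_2$, and let $I\subset(0,\infty)$ be a nonempty
open interval. Every transformation $V$ of $\kappa$--Minkowski space which
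preserves the masses in $I$ is a symmetry. Moreover:

(a) For $\Box_2$, these transformations correspond, up to the factor $u$, one
to one to the nondegenerate representations of $C(O(4))\rtimes C$ on $W$.
Their parameters multiply by (\ref{star}), (\ref{explicit}). If $\hL$ is
orthochronous, it takes values in $O(3)$.

(b) For $\Box_1$, $\hL$ takes values in $O(3)$ and commutes with the
translations.
\end{theorem}

\begin{proof}
Put $\xi(g)=X(g)\in\mathbb R^5$ for $\Box_1$, and
$\xi(g)=X(g)\otimes X(g)\in\operatorname{Sym}^2\mathbb R^5$ for $\Box_2$. In both
cases $\sigma(g,h)$ is a nonconstant affine function of
$\langle\xi(g),\xi(h)\rangle$. The values of $\xi$ on any nonempty open set span
the whole vector space, because a homogeneous polynomial vanishing on an
open piece of de Sitter space vanishes on an open cone. Put
\[
P(g,h)=\chi_I(\sigma(x_g,h))=\chi_I(\sigma(g,y_h)).
\]
Fix $h$. For each compact $K\subset S_h$ choose a neighbourhood $O_K$ of $h$
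such that $K\subset S_{h'}$ for all $h'\in O_K$. Below, $f$ vanishes outside
$I$.

\emph{Step 1: a commutative algebra for each $h$.} Let $F$ vanish outside $K$,
and let $h'\in O_K$. By Lemma \ref{velocity}, $F(x_g)$ commutes with $y_{h'}$,
hence with
\[
f(\sigma(g',y_{h'}))=f(\sigma(x_{g'},h'))
\]
for every $g'$. The functions $f(\sigma(\cdot,h'))$, $h'\in O_K$, include the
indicator of $S_h$ and separate its points. So $F(x_g)$ commutes with
$F'(x_{g'})$ whenever $F'$ vanishes outside $S_h$. Let $K$ increase to $S_h$.
We find that the operators $F(x_g)P(g,h)$, for all $F$ and $g$, generate a
commutative von Neumann algebra $\mathcal A_h$. It contains the functions of
$y_h$, by (\ref{equal}) and because the functions $f(\sigma(g,\cdot))$ separate
the points of $C$. We regard its elements as random variables and its
projections as events.

\emph{Step 2: linearity.} For $g_1,\dots,g_k\in C$ put
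\begin{equation}\label{Q}
Q=\chi_K(x_{g_1})\cdots\chi_K(x_{g_k}).
\end{equation}
For every $h'\in O_K$ we have $Q\in\mathcal A_{h'}$ and $Q\le P(g_j,h')$. So on
$Q$,
\[
\langle\xi(x_{g_j}),\xi(h')\rangle=\langle\xi(g_j),\xi(y_{h'})\rangle .
\]
The vectors $\xi(h')$ span. Hence $\sum_ja_j\xi(g_j)=0$ implies
$\sum_ja_j\xi(x_{g_j})=0$ on $Q$. Letting $K$ increase, we get the same on
$\prod_jP(g_j,h)$.

Let $D\subset C$ be countable and dense. Almost surely the vectors $\xi(g)$
with $g\in D$ and $\sigma(g,y_h)\in I$ span. So there is a unique random linear
map $T_h$ such that, for every $g\in C$,
\begin{equation}\label{T}
\xi(x_g)=T_h\,\xi(g)\quad\text{on }P(g,h).
\end{equation}
By (\ref{equal}) and linearity, almost surely
\begin{equation}\label{Tadj}
\langle T_h\xi(g),\xi(h)\rangle=\langle\xi(g),\xi(y_h)\rangle
\quad\text{for all }g .
\end{equation}

\emph{Step 3: $T_h$ comes from $G$.} Take a typical value $(T,y)$ of
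$(T_h,y_h)$. By (\ref{T}) and continuity, $T\xi(g)$ lies in the closure of
$\xi(C)$ for all $g$ in the nonempty open set where $\sigma(g,y)\in I$.

For $\Box_1$ this gives $T\in O(1,4)$, and (\ref{Tadj}) gives $TX(y)=X(h)$. So
$R=h^{-1}Ty$ lies in $O(1,3)$. It maps $\Sigma_c$ into $\overline\Sigma_c$ when
$2\kappa^2(c-1)\in I$. By (\ref{ball}), $T\in C\rtimes O(3)=G$.

For $\Box_2$, $T(X\otimes X)$ is a symmetric matrix of quadratic forms in $X$.
On an open cone, hence identically, it has rank at most one and its
contraction with the metric is $\langle X,X\rangle$. By unique factorization of
polynomials it equals $q(X)\,z(X)\otimes z(X)$, with $\deg q+2\deg z=2$. If $z$
were constant, $T\xi(g)$ would be constant, contrary to (\ref{Tadj}). So $z$ is
linear and $q$ is constant. The matrix is positive semidefinite on the cone,
so we may take $q=1$. Then $z\in O(1,4)$.

In both cases $T_h$ is induced by a random element $\gamma_h$ of $G$. By
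(\ref{T}) and (\ref{Tadj}), $x_g=\gamma_h(g)$ on $P(g,h)$, and
$y_h=\gamma_h^{-1}(h)$.

\emph{Step 4: $\gamma_h$ does not depend on $h$.} Fix a compact $K\subset S_h$
with nonempty interior. For each $\gamma\in G$, the set of $g\in C$ with
$\gamma(g)\in\operatorname{int}K$ is open and nonempty. So almost surely there
are $g_1,\dots,g_k\in D$ such that the $\xi(g_j)$ form a basis and
$\gamma_h(g_j)\in K$. Then $\sigma(g_j,y_h)=\sigma(\gamma_h(g_j),h)\in I$, and
hence $x_{g_j}=\gamma_h(g_j)\in K$. Thus the projections (\ref{Q}), taken over
all such bases from $D$, have supremum $1$.

Let $h'\in O_K$. On each of these projections, $T_h$ and $T_{h'}$ both send the
basis $\xi(g_j)$ to $\xi(x_{g_j})$. Therefore $T_h=T_{h'}$. Since $C$ is
connected, $\gamma_h=\gamma$ is independent of $h$.

The projections $P(e,h)$, $h\in C$, have supremum $1$. So $x_e=\gamma(e)$ and
$y_e=\gamma^{-1}(e)$. This gives
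\[
\Box=\sigma(x_e,e)=\sigma(e,y_e)=V\,\Box\,V^*,
\]
and $V$ is a symmetry.

Parts (a) and (b) now follow from Theorem \ref{general} and the groups found
above, except for the last claim of (a). Suppose $\hL^0{}_0\ge1$. By
(\ref{cov}), also $(\hL\la p)^0{}_0\ge1$ for all $p$. For $-1<t<0$, the
right-hand side of (\ref{pole}) is negative when $\Lambda^0{}_0>1/|t|$. So
$\hL^0{}_0\le1/|t|$ for all such $t$, and $\hL^0{}_0=1$.
\end{proof}

\section{Final Remarks}

i) For $\Box_2$ all Lorentz transformations do occur, for instance in the
natural covariant pair on $L^2(O(4))$. The invariance of (\ref{action}) thus
gives, for scalar fields, the full covariance left open in \cite{KLM}.
Theorem \ref{window} also fixes what happens beyond the poles $N'=0$. There
the rational expressions must be multiplied by the space inversion, which is
the sign $\varepsilon$ in (\ref{explicit}). The time--reversing component,
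introduced in \cite{S} to make the construction possible, is present in every
symmetry containing a boost.

ii) For ordinary Minkowski space $G$ is the Poincar\'e group of momentum space
and $\la$ is trivial. Theorem \ref{general} then says that the parameters of
every symmetry commute. For $SU(2)$ with $\mu=2-\operatorname{tr}g$ one has
$G=O(4)$ and $H=O(3)$.

iii) Our results concern scalar fields and the classical action, and they
assume that the transformation is implemented by a unitary. Theorem
\ref{window} uses the linear structure of de Sitter space. We do not know
whether a window of masses suffices for every dispersion relation allowed in
Theorem \ref{general}, or whether the window can be reduced to a single mass
shell.

\end{document}
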